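\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{observation}[thm]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}

\title{On Lo's conjecture on properly colored paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{color degree} of a vertex in an edge-colored graph is the number of colors on the edges containing it. Lo conjectured that a connected graph of minimum color degree $d$ has a properly colored Hamilton cycle or a properly colored path of length $\floor{3d/2}$, and he proved this with $6d/5-1$ in place of $\floor{3d/2}$.

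We prove the conjecture for all sufficiently large $d$. In particular, for large $n$, minimum color degree $2n/3$ forces a properly colored Hamilton cycle in a graph on $n$ vertices. Both bounds are best possible.
\end{abstract}

\section{Introduction}

An \emph{edge-colored graph} is a finite simple graph $G$ with an arbitrary coloring $c$ of its edges. A subgraph is \emph{properly colored}, or \emph{PC}, if any two of its edges with a common vertex have different colors. The \emph{color degree} of a vertex is the number of colors on the edges containing it, and $\delta^c(G)$ denotes the minimum color degree of $G$. Lengths of paths and cycles are counted in edges.

Dirac \cite{Dirac} showed that a connected graph of minimum degree $d\ge 2$ has a Hamilton cycle or a path of length $2d$. In the colored setting, Wang and Li \cite{WangLi} found a PC path of length $2\delta^c(G)$ or a PC cycle of length at least $2\delta^c(G)/3$. Lo obtained the sharp form of their result, together with a first analogue of Dirac's theorem.

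\begin{thm}[Lo \cite{LoPaths}]
\label{lo_thm}
Let $G$ be an edge-colored graph with $\delta^c(G)\ge d\ge 2$.
\begin{itemize}
\item[(a)] $G$ contains a PC path of length $2d$ or a PC cycle of length at least $d+1$.
\item[(b)] If $G$ is connected, then it contains a PC Hamilton cycle or a PC path of length at least $6d/5-1$.
\end{itemize}
\end{thm}

He proposed the following value for the correct bound in (b).

\begin{conj}[Lo \cite{LoPaths}; see also {\cite[Conjecture 1.1]{LoDirac}}]
\label{lo_conj}
Every connected edge-colored graph $G$ contains a PC Hamilton cycle or a PC path of length $\floor{3\delta^c(G)/2}$.
\end{conj}

A special case of the conjecture says that a graph on $n$ vertices with $\delta^c(G)\ge 2n/3$ has a PC Hamilton cycle. Lo \cite{LoDirac} proved that such a graph has a PC $2$-factor, and that it has a PC Hamilton cycle if $\delta^c(G)\ge(2/3+\varepsilon)n$ and $n$ is large in terms of $\varepsilon$. To our knowledge, these results and Theorem \ref{lo_thm}(b) have not been improved. For related work in which one bounds the number of edges of each color at a vertex, see Lo \cite{LoComplete} and Behague, Di Braccio, Granet and Lo \cite{BDGL}.

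Our main result is the following.

\begin{thm}
\label{main_thm}
For every $\varepsilon>0$ there is a $d_0$ such that the following holds for all integers $d\ge d_0$. Every connected edge-colored graph $G$ on $n$ vertices with $\delta^c(G)\ge d$ contains a PC path of length at least $(2-\varepsilon)d$ or a PC cycle of length at least
$$\min\left\{n,\floor{\frac{3d}{2}}\right\}.$$
\end{thm}

An edge that enters a PC cycle can be continued properly around the cycle in at least one direction. So in a connected graph, a non-spanning PC cycle of length $m$ gives a PC path of length $m$. Taking $\varepsilon=1/2$, we get:

\begin{cor}
\label{main_cor}
Conjecture \ref{lo_conj} holds whenever $\delta^c(G)$ is at least some absolute constant. In particular, for all sufficiently large $n$, every edge-colored graph on $n$ vertices with $\delta^c(G)\ge 2n/3$ has a PC Hamilton cycle.
\end{cor}

\textbf{Construction.} The following example is due to Lo \cite{LoPaths,LoDirac}. Take a complete graph on a set $X$ of $d$ vertices, with all edges colored differently, and an independent set $Y$ of more than $d/2$ vertices. Join each $x\in X$ to all of $Y$ in a single color reserved for $x$. The minimum color degree is $d$. On a PC path or cycle, successive vertices of $Y$ are separated by at least two vertices of $X$, so every PC path and every PC cycle has length at most $\floor{3d/2}$. Thus Corollary \ref{main_cor} and the cycle length in Theorem \ref{main_thm} are sharp. The constant $2$ in Theorem \ref{main_thm} is also sharp, as shown by copies of $K_{d+1}$ sharing one vertex, with all edges colored differently.

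\vspace{2mm}

\textbf{Remark.} The number $d_0$ does not depend on $n$. Our proof gives no explicit value for it, and it leaves Conjecture \ref{lo_conj} open for small minimum color degree.

\vspace{2mm}

\textbf{Overview of the proof and organization.} We follow the strategy used by Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM} for the rainbow Tur\'an number of paths. Chords with new colors allow rotations in the sense of P\'osa \cite{Posa}. The rotations create many terminal vertices, and these vertices turn out to have too few edges. The difficulty in our setting is that the colors may force a rotation to split off a cycle. We overcome this by performing several copies of a closed sequence of rotations side by side. The resulting cycles can then be merged by an exchange argument of the kind Kotzig \cite{Kotzig} used for Euler tours.

Section \ref{basic_claims} sets up these tools for a longest PC cycle $C$. In Section \ref{finding_terminal} we take a smallest set which is almost closed under rotations, in the spirit of the robust components of K\"uhn, Lo, Osthus and Staden \cite{KLOS}. We deduce that $C$ resembles a longest PC cycle in the construction above, with the terminal vertices playing the role of $Y$. Section \ref{closing} shows how to repair small changes to such a cycle. In Section \ref{counting} we count the edges at the terminal vertices exactly, by adapting the averaging step in Lo's proof of his $2$-factor theorem \cite{LoDirac}.

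\section{Proof of Theorem \ref{main_thm}}

We may assume that $\varepsilon\le 1/2$. Put $\alpha=\varepsilon/4$. If the theorem fails, then there is a sequence of counterexamples $(G,d)$ with $d\to\infty$. All asymptotic notation refers to this sequence. We pass to subsequences when convenient, and we always assume that $d$ is large.

Let $C$ be a longest PC cycle in $G$, let $m$ be its length, and let $W=V(G)\setminus V(C)$. By Theorem \ref{lo_thm}(a) and the choice of $G$,
\begin{equation}
\label{range}
d+1\le m<\floor{\frac{3d}{2}}\qquad\text{and}\qquad W\ne\emptyset .
\end{equation}
We will prove that $m\ge(3d-1)/2$, which contradicts \eqref{range}.

\subsection{Basic claims and notation}
\label{basic_claims}

To continue a PC path we need to know its last color as well as its last vertex. The following definition keeps track of both.

\begin{definition}
\label{ports}
A \emph{port} is an ordered pair $p=(v,v')$ with $vv'\in E(C)$. We say that $p$ is \emph{at} $v$ and that $vv'$ is its \emph{edge}, and we write $c(p)=c(vv')$.
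\begin{itemize}
\item The \emph{mate} of $p$ is $\bar p=(v',v)$. The \emph{twin} $p^*$ of $p$ is the other port at $v$. For a set $K$ of ports, let $\bar K=\{\bar p\mid p\in K\}$.

\item The port $p$ \emph{accepts} an edge $e$ containing $v$ if $c(e)\ne c(p^*)$. Two ports, at $u$ and at $v$, are \emph{adjacent} if $uv$ is an edge accepted by both.

\item The \emph{rotation digraph} $D$ has the ports as its vertices. It has an arc $p\to r$ if $p\ne r$ and $p$ is adjacent to $\bar r$.

\item For each $v\in V(C)$ we fix $d-2$ edges containing $v$ whose colors differ from each other and from the two colors of $C$ at $v$. These edges are \emph{fresh} at $v$, and at both ports at $v$.
\end{itemize}
\end{definition}

There are $2m<3d$ ports, and each points in one of the two directions around $C$. An edge containing $v\in V(C)$ is accepted by at least one port at $v$, and by both if it is fresh at $v$. Distinct fresh edges at $p$ that stay in $V(C)$ give distinct out-neighbors of $p$ in $D$. Also,
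\begin{equation}
\label{symmetry}
p\to r\quad\text{if and only if}\quad \bar r\to\bar p .
\end{equation}

We first show that an edge leaving $C$ can always be continued back towards $C$.

\begin{definition}
A vertex of $G$ is \emph{rich} if its edges to $V(C)$ have at least $m-d+2\alpha d$ colors. An \emph{arm} is a PC path $vw_1\ldots w_k$, where $k\ge1$, $v\in V(C)$, $w_1,\ldots,w_k\in W$ and $w_k$ is rich.
\end{definition}

\begin{claim}
\label{ordering}
The set $W$ can be ordered so that each of its vertices is rich or has at least $\alpha d$ edges of distinct colors to earlier vertices of $W$. In particular, $W$ contains a rich vertex.
\end{claim}

\begin{proof}
List the rich vertices of $W$. Then, for as long as possible, append a vertex of $W$ having at least $\alpha d$ colors on its edges to listed vertices. Suppose that the set $W'$ of unlisted vertices of $W$ is nonempty. Every vertex of $W'$ has more than
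$$d-(m-d+2\alpha d)-\alpha d=(2-3\alpha)d-m$$
colors on its edges inside $W'$.

As $G$ is connected, there is an edge $uv$ with $u\in W'$ and $v\notin W'$. Extend it greedily from $u$ to a PC path with more than $(2-3\alpha)d-m$ vertices in $W'$. If $v\in W$, then extend from $v$ through earlier and earlier listed vertices to a rich vertex, and from there to $C$. Finally go around $C$. This PC path has more than $(2-3\alpha)d$ vertices, so its length is at least $(2-\varepsilon)d$, a contradiction.
\end{proof}

From now on, $w$ denotes a fixed rich vertex of $W$.

\begin{claim}
\label{arms}
Fix an integer $N\ge2$, and give the vertices of $W$ independent uniformly random labels from $\{1,\ldots,N\}$. With probability $1-e^{-\Omega(d)}$, a given edge from $V(C)$ to $W$ extends to an arm whose vertices in $W$ all have the same label.

Consequently, any set of at most four edges from $V(C)$ to distinct vertices of $W$ extends to arms that are disjoint inside $W$.
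\end{claim}

\begin{proof}
Use the order from Claim \ref{ordering}. Reveal the label $j$ of the end of the given edge in $W$. Suppose that the path built so far ends at a vertex $z$ which is not rich, and that no vertex earlier than $z$ has been used or had its label revealed. At least $\alpha d-1$ earlier vertices extend the path properly. Reveal their labels from the latest to the earliest, and move to the first one found with label $j$. This preserves our assumption, and it fails with probability at most $(1-1/N)^{\alpha d-1}$. There are at most $2d$ steps, since $G$ has no PC path of length $2d$. The first statement follows.

For the second, take $N=4$. The given vertices of $W$ receive distinct labels with probability at least $4!/4^4$.
\end{proof}

Next we prepare to perform rotations side by side.

\begin{definition}
Sets of ports $B_1,\ldots,B_k$ are \emph{separated} if there are vertex-disjoint subpaths $I_1,\ldots,I_k$ of $C$ such that, for each $i$, the ports of $B_i$ point in the same direction and their edges are pairwise vertex-disjoint edges of $I_i$.
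\end{definition}

\begin{prop}[Erd\H{o}s \cite{Erdos}]
\label{erdos}
Fix integers $k,t\ge2$ and $\gamma>0$. If $N$ is large enough, then every $k$-uniform hypergraph with $N$ vertices and at least $\gamma N^k$ edges contains a complete $k$-partite $k$-uniform hypergraph with parts of size $t$.
\end{prop}

\begin{claim}
\label{box}
Fix $k\ge2$ and $\gamma>0$, and let $N$ be large in terms of $k$ and $\gamma$. If $P$ is a set of $N$ ports and $\mathcal F\subseteq P^k$ has size at least $\gamma N^k$, then there are separated sets $B_1,\ldots,B_k$ of size $3$ with $B_1\times\cdots\times B_k\subseteq\mathcal F$.
\end{claim}

\begin{proof}
Order $P$ cyclically by the positions of the edges on $C$. Split it into $M=\lceil 6k^2/\gamma\rceil$ groups of consecutive ports, as equally as possible. An edge belongs to only two ports, so groups that are neither equal nor consecutive span vertex-disjoint subpaths of $C$. Discard the tuples having two entries in equal or consecutive groups. There are at most $3k^2N^k/M\le\gamma N^k/2$ of them.

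At least $\gamma N^k/(2(2M)^k)$ of the remaining tuples agree in the group and the direction of every entry. Proposition \ref{erdos} gives a product of sets of size $5$ among these tuples. From each set keep the first, third and fifth port.
\end{proof}

Throughout, a path consisting of one vertex is considered to have two ends.

\begin{claim}
\label{joining}
Let $\mathcal P$ be a family of vertex-disjoint PC paths whose ends are partitioned into sets $L_1,R_1,\ldots,L_k,R_k$ with $\abs{L_i}=\abs{R_i}$. Suppose that
\begin{itemize}
\item[(i)] however we match $L_i$ to $R_i$ for all $i$, the matched pairs are edges of $G$ which form vertex-disjoint PC cycles together with $\mathcal P$;
\item[(ii)] for each $2\le i\le k$, some path has one end in $R_{i-1}$ and the other in $L_i$.
\end{itemize}
Then some choice of the matchings gives a single PC cycle.
\end{claim}

\begin{proof}
Choose the matchings so that the number of cycles is smallest. If two edges of the $i$-th matching were in different cycles, then exchanging their ends in $R_i$ would merge these cycles. So each matching lies in one cycle, and by (ii) this is the same cycle for all $i$.
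\end{proof}

\begin{observation}
\label{cutting}
Let $B_1,\ldots,B_k$ be separated sets of size at least $2$, and delete the edges of their ports from $C$. Each remaining path has at least one edge, and the ends of these paths correspond to the ports in the sets $L_i=B_i$ and $R_i=\bar B_{i+1}$, where indices are taken modulo $k$. An edge added at an end keeps the coloring proper there if the corresponding port accepts it. Condition (ii) of Claim \ref{joining} holds, because the path between two successive deleted edges of $I_i$ has one end in $\bar B_i$ and the other in $B_i$.
\end{observation}

\subsection{Finding many terminal vertices}
\label{finding_terminal}

The next lemma determines the structure of $C$ up to $o(d)$ vertices. Its set $Y$ will be our first supply of terminal vertices.

\begin{lemma}
\label{structure}
We have $m=3d/2+o(d)$, and $C$ contains $h=d/2+o(d)$ vertex-disjoint paths of length two with the following property. Let $Y$ be the set of their middle vertices and $X$ the set of their ends. For $x\in X$, let $s(x)$ be the port at $x$ whose edge lies in one of these paths. Then $G$ has a bipartite subgraph $H$ with classes $X$ and $Y$ such that
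\begin{itemize}
\item every edge of $H$ at a vertex $x\in X$ has color $c(s(x))$;
\item the edges of $H$ at a vertex $y\in Y$ have distinct colors;
\item each vertex of $H$ is joined in $H$ to all but $o(d)$ vertices of the other class.
\end{itemize}
\end{lemma}

\subsubsection*{Proof of Lemma \ref{structure}}

We start with a set of ports that few rotations can leave.

\begin{claim}
\label{closed_exists}
For every fixed $0<\beta\le\alpha$ there is a nonempty set $K$ of ports such that each $p\in K$ has fewer than $\beta d$ fresh edges to $W$ and fewer than $\beta d$ out-neighbors outside $K$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $P_0$ be the set of ports with at least $\beta d$ fresh edges to $W$. Obtain $P_{i+1}$ from $P_i$ by adding all ports with at least $\beta d$ out-neighbors in $P_i$. If some port lies in no $P_i$, then we take $K$ to be the set of all such ports. So suppose that every port lies in some $P_i$. We will find a PC cycle longer than $C$.

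Let $N$ be a constant that is large in terms of $\beta$. By Claim \ref{arms} and a union bound, we can label $W$ so that for every $p\in P_0$ and $1\le j\le N$, some arm $Q(p,j)$ starts with a fresh edge at $p$ and has all its vertices in $W$ labeled $j$. Define sets of ports $\Gamma_j(p)$ as follows.
\begin{itemize}
\item For $p\in P_0$, let $\Gamma_j(p)$ consist of the ports $r$ such that $\bar r$ accepts an edge from the last vertex of $Q(p,j)$ whose color differs from the last color of $Q(p,j)$.
\item For $p\in P_{i+1}\setminus P_i$, let $\Gamma_j(p)$ consist of the out-neighbors of $p$ in $P_i$.
\end{itemize}
In both cases $\abs{\Gamma_j(p)}\ge\beta d$. In the first case this holds because arms end at rich vertices and $m>d$.

Choose ports $p_1,\ldots,p_N$ independently and uniformly at random. For $i\ne j$, draw an arc from $p_j$ to $p_i$ if $p_i\in\Gamma_j(p_j)$. Each $\Gamma_j(p)$ contains at least a $\beta/3$ fraction of all ports. So by Chernoff's inequality, there is an outcome in which the $p_j$ are distinct and the resulting digraph $D'$ has minimum out-degree at least $\beta N/4$. Every closed walk in $D'$ meets $P_0$, since an arc from $P_{i+1}\setminus P_i$ ends in $P_i$.

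Choose $\ell=\ell(\beta)$ with $\ell(1-\beta/4)^{\ell-1}\le1/2$, and sample $\ell$ vertices of $D'$ independently and uniformly. With probability at least $1/2$, each of them has an out-neighbor among the others, and then some sequence of distinct positions in the sample forms a closed walk. There are at most $\ell^{\ell+1}$ such sequences. Hence for some $2\le k\le\ell$, the digraph $D'$ has at least $N^k/(2\ell^{\ell+1})$ closed walks of length $k$. By Claim \ref{box}, there are separated sets $B_1,\ldots,B_k$ of size $3$ such that $D'$ contains all arcs from $B_i$ to $B_{i+1}$, for all $i$ modulo $k$.

Cut $C$ as in Observation \ref{cutting}. For each $p_j\in P_0\cap(B_1\cup\cdots\cup B_k)$, prolong the path ending at $p_j$ by $Q(p_j,j)$, and let the last vertex of this arm take the place of $p_j$ as an end. At least one arm is used, and the arms are disjoint because their labels differ. Condition (i) of Claim \ref{joining} holds by the definition of $D'$. So we obtain a PC cycle longer than $C$, a contradiction.
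\end{proof}

\begin{definition}
For a set $K$ of ports, let $\lambda(K)$ be the number of arcs of $D$ leaving $K$ plus the number of pairs $(p,e)$ where $p\in K$ and $e$ is a fresh edge from $p$ to $W$. A choice of sets $K$ along a subsequence of our counterexamples is \emph{closed} if $\lambda(K)=o(d^2)$ and $\abs{K}/d$ tends to a positive limit.
\end{definition}

The set in Claim \ref{closed_exists} has $\abs K\ge d-2-2\beta d$ and $\lambda(K)\le6\beta d^2$. Letting $\beta$ tend to $0$ slowly, we see that a closed choice exists. Since always $\lambda(K)\ge\abs K(d-2-\abs K)$, the limit of $\abs K/d$ is at least $1$ for every closed choice. By a diagonal argument, the infimum of these limits over all closed choices is attained. We fix a closed choice $K$ attaining it, and restrict attention to its subsequence.

\begin{claim}
\label{walks}
For every $\eta>0$ there are $k_0$ and $\gamma>0$ such that the following holds for large $d$. If $A,B\subseteq K$ have size at least $\eta d$, then for some $1\le k\le k_0$ there are at least $\gamma d^k$ walks $p_1\ldots p_k$ in $D$ with $p_1\in A$ and $p_k\in B$.
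\end{claim}

\begin{proof}[Proof of Claim]
There is a $\mu>0$ such that, for large $d$, every $A'\subseteq K$ with $\abs{A'},\abs{K\setminus A'}\ge\eta d/2$ sends at least $\mu d^2$ arcs to $K\setminus A'$. Otherwise such sets $A'$ would form a closed choice with a smaller limit.

Let $A_0=A$, and obtain $A_{i+1}$ from $A_i$ by adding the ports of $K$ with at least $\mu d/6$ in-neighbors in $A_i$. There are fewer than $3d$ ports, so at least $\mu d/6$ ports are added whenever $\abs{K\setminus A_i}\ge\eta d/2$. Thus $A_i$ contains at least $\eta d/2$ ports of $B$ for some $i\le18/\mu$. By induction on $i$ and the pigeonhole principle, each port of $A_i$ is the last port of $\Omega(d^{j})$ walks of length $j$ starting in $A$, for some $j\le i$. The implied constant depends only on $i$ and $\mu$. Applying the pigeonhole principle to the ports of $A_i\cap B$ finishes the proof.
\end{proof}

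If $p\in K$ is adjacent to a port $r\notin\bar K$, then the arc $p\to\bar r$ leaves $K$. Therefore
\begin{equation}
\label{few_adjacent}
\text{there are $o(d^2)$ adjacent pairs $(p,r)$ with $p\in K$ and $r\notin\bar K$.}
\end{equation}
It follows that all but $o(d)$ ports $p\in K$ are \emph{typical} in the following sense: $d-o(d)$ fresh edges at $p$ end in $V(C)$ and are accepted there only by ports of $\bar K$.

\begin{claim}
\label{disjoint}
We have $\abs{K\cap\bar K}=o(d)$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $\abs{K\cap\bar K}=\Omega(d)$ along a subsequence. By \eqref{symmetry}, only $o(d^2)$ arcs enter $\bar K$ from outside, so $\lambda(K\setminus\bar K)=o(d^2)$. The minimality of $K$ gives $\abs{K\setminus\bar K}=o(d)$. Hence $K$ and $\bar K$ differ in $o(d)$ ports.

Let $p\in K$ be typical. Its twin accepts the same fresh edges, so $p^*$ is adjacent to $d-o(d)$ ports of $K$, and these are at distinct vertices. By \eqref{few_adjacent}, we have $p^*\in K$ for all but $o(d)$ such $p$. So the set $Z$ of vertices with both ports in $K$ has size at least $d-o(d)$.

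Since $w$ is rich and $\abs{V(C)\setminus Z}\le m-d+o(d)$, there is a set $E_w$ of at least $\alpha d$ edges of distinct colors from $w$ to $Z$. Let $B\subseteq K$ be the set of ports accepting an edge of $E_w$, and let $A=\bar B\cap K$. All but $o(d)$ ports of $K$ have at least $d/2$ out-neighbors in $K$ and, by \eqref{symmetry}, at least $d/2$ in-neighbors in $K$. Remove the exceptions from $A$ and $B$. Both sets still have size at least $\alpha d/2$.

Claim \ref{walks} gives $\Omega(d^j)$ walks $p_1\ldots p_j$ from $A$ to $B$, for some bounded $j\ge1$. For each of them, apply Claim \ref{walks} to the out-neighbors of $p_j$ in $K$ and the in-neighbors of $p_1$ in $K$. For some bounded $k>j$, we get $\Omega(d^k)$ closed walks $p_1\ldots p_kp_1$ with $p_1\in A$ and $p_j\in B$. By Claim \ref{box}, there are separated sets $B_1,\ldots,B_k$ of size $3$ such that $B_1\subseteq A$, $B_j\subseteq B$, and $D$ contains all arcs from $B_i$ to $B_{i+1}$ for all $i$ modulo $k$.

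Discard one port from each of $B_{j+1},\ldots,B_k$, and cut $C$ as in Observation \ref{cutting}. Add the one-vertex path $w$, putting one of its ends in $L_k$ and the other in $R_j$. Now $\abs{L_i}=\abs{R_i}$ for all $i$. Every port of $R_k=\bar B_1$ and of $L_j=B_j$ accepts an edge of $E_w$, and the edges of $E_w$ have distinct colors. So Claim \ref{joining} gives a PC cycle on $V(C)\cup\{w\}$, a contradiction.
\end{proof}

Replace $K$ by $K\setminus\bar K$. By Claim \ref{disjoint} it is still closed, so \eqref{few_adjacent} still holds and almost all of its ports are typical. Now $K$ and $\bar K$ are disjoint. Let $X_0$ be the set of vertices with a port in $\bar K$. Let $X_1\subseteq X_0$ consist of those whose other port is in $K$, and $X_2\subseteq X_0$ of those with both ports in $\bar K$. For $i=1,2$, let $Y_i$ be the set of vertices outside $X_0$ with exactly $i$ ports in $K$. Since $\abs{K}=\abs{\bar K}$,
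\begin{equation}
\label{balance}
\abs{X_0}+\abs{X_2}=\abs{X_1}+\abs{Y_1}+2\abs{Y_2}.
\end{equation}

We also have
\begin{equation}
\label{degree}
d\le\abs{X_0}-\frac{\abs{X_1}}2+o(d).
\end{equation}
Indeed, a typical port has $d-o(d)$ fresh edges to $X_0$, which proves \eqref{degree} if $\abs{X_1}=o(d)$. Otherwise we may assume $\abs{X_1}=\Omega(d)$. By \eqref{few_adjacent}, only $o(d^2)$ edges inside $X_1$ are fresh at both ends. So on average a vertex of $X_1$ has at most $\abs{X_1}/2+o(d)$ fresh edges to $X_1$, and \eqref{degree} follows again.

By \eqref{range} and \eqref{balance},
$$\frac{3d}{2}>m\ge\abs{X_0}+\abs{Y_1}+\abs{Y_2}=\frac32\left(\abs{X_0}-\frac{\abs{X_1}}2\right)+\frac{\abs{X_1}}4+\frac{\abs{X_2}}2+\frac{\abs{Y_1}}2 .$$
Comparing with \eqref{degree}, we see that $X_1$, $X_2$ and $Y_1$ have size $o(d)$, and that
$$\abs{X_0}=d+o(d),\qquad\abs{Y_2}=\frac d2+o(d),\qquad m=\frac{3d}2+o(d).$$

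For each $y\in Y_2$ whose neighbors on $C$ are not in $X_2$, take the subpath $xyx'$ of $C$. The port $s(x)=(x,y)$ is the only port of $\bar K$ at $x$, and likewise for $x'$. So these $d/2+o(d)$ paths are vertex-disjoint. Let $X$ be the set of their ends and $Y$ the set of their middle vertices. Let $H$ consist of the edges $xy$, with $x\in X$ and $y\in Y$, which are fresh at $y$ and have color $c(s(x))$.

An edge accepted at $x$ only by $s(x)$ has color $c(s(x))$. Since almost all ports at $Y$ are typical, $H$ contains all but $o(d^2)$ of the pairs between $X$ and $Y$. After discarding $o(d)$ of the paths, every vertex is joined in $H$ to all but $o(d)$ vertices of the other class. This proves Lemma \ref{structure}.

\subsection{Closing a family of paths into a cycle}
\label{closing}

Fix $h$, $X$, $Y$ and $H$ as in Lemma \ref{structure}. Let $F_0$ be obtained from $C$ by deleting the $2h$ edges that meet $Y$. It consists of the isolated vertices of $Y$ and of $h$ paths, each with two distinct ends in $X$. We have
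\begin{equation}
\label{F0}
\abs{E(F_0)}=m-2h=\frac d2+o(d)\qquad\text{and}\qquad\abs{V(C)\setminus(X\cup Y)}=o(d).
\end{equation}

\begin{definition}
Let $F$ be a union of vertex-disjoint PC paths in $G$, and let $v$ be an end of one of them. A set of edges at $v$ is \emph{usable} if $v$ has degree one in $F$ and none of them has the color of its edge in $F$, or if $v$ is isolated in $F$ and they have distinct colors.
\begin{itemize}
\item The end is of \emph{type $X$} if there is a usable set of at least $\alpha d/4$ edges from $v$ to $Y$.
\item Otherwise, it is of \emph{type $Y$} if there is a usable set of at least $\alpha d/4$ edges $vx$, where $x\in X$ and $s(x)$ accepts $vx$.
\end{itemize}
A vertex is \emph{intact} if it lies in $(X\cup Y)\cap V(F)$ and has the same edges in $F$ as in $F_0$. We call $F$ \emph{admissible} if all but $O(1)$ vertices of $X\cup Y$ are intact, only $O(1)$ ends are at vertices that are not intact, and every end has a type.
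\end{definition}

The edges of $H$ show that an end at $x\in X$ whose edge does not have color $c(s(x))$ is of type $X$. They also show that every end in $Y$ satisfies the condition for type $Y$. By convention, we always count ends in $Y$ as type $Y$ only. Thus $F_0$ has $2h$ ends of each type.

\begin{claim}
\label{rich_type}
Every end at a rich vertex has a type.
\end{claim}

\begin{proof}[Proof of Claim]
A rich vertex $v$ has at least $d/2+2\alpha d-o(d)$ edges of distinct colors to $X\cup Y$. If $s(x)$ does not accept $vx$, then the color of $vx$ appears in $F_0$. By \eqref{F0}, this excludes at most $d/2+o(d)$ of the edges. Of the rest, at least $\alpha d/2$ go to $Y$ or at least $\alpha d/2$ go to $X$. Removing at most one of these gives a usable set.
\end{proof}

\begin{claim}
\label{balanced}
If $F$ is admissible and has equally many ends of the two types, then $G$ has a PC cycle with vertex set $V(F)$.
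\end{claim}

\begin{proof}[Proof of Claim]
In this proof, ``intact'' refers to the original $F$. Treat the $O(1)$ ends at the other vertices one by one, using their usable sets. Join an end of type $X$ to an intact vertex of $Y$ that is still isolated. Join an end of type $Y$ to an intact vertex of $X$ that is still an end and lies on a different path. Each step keeps a union of disjoint PC paths and removes one end of each type.

Now all ends are at intact vertices, with the same number $d+o(d)$ of them in $X$ and in $Y$. Call an end at $x\in X$ and an end at $y\in Y$ \emph{compatible} if $xy\in E(H)$ and no edge of color $c(xy)$ has been added at $y$. Each end is compatible with all but $o(d)$ ends on the other side. By Hall's theorem there is a perfect matching of compatible ends. By Lemma \ref{structure}, any such matching turns the paths into disjoint PC cycles.

Take a matching giving the fewest cycles, and suppose that there are at least two. Let $xy$ be a matching edge in a cycle that contains at most half of the matching edges. For all but $o(d)$ matching edges $x'y'$, we may replace $xy,x'y'$ by $xy',x'y$. Choosing $x'y'$ in another cycle merges two cycles, a contradiction.
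\end{proof}

To deal with a surplus of ends of type $X$, we need edges inside $X$.

\begin{claim}
\label{inside_X}
There are $\Omega(d^2)$ edges inside $X$ that are fresh at both ends.
\end{claim}

\begin{proof}[Proof of Claim]
Call $x\in X$ \emph{inner} if it has at most three fresh edges to $W$. No edge of $H$ is fresh at $x$, so by \eqref{F0} an inner vertex has fresh edges to all but $o(d)$ vertices of $X$. This proves the claim if at least $d/4$ vertices are inner. Suppose that fewer are.

By \eqref{F0}, $d/2-o(d)$ of the paths of $F_0$ are single edges. So one of them is an edge $xx'$ with neither end inner. Choose two fresh edges at $x$ and two at $x'$, going to four distinct vertices of $W$. By Claim \ref{arms} they extend to arms that are disjoint inside $W$. By Claim \ref{rich_type}, the last vertex of each arm is an end of type $X$ or $Y$.

If both arms at $x$ end with type $X$, then replace the path $xx'$ in $F_0$ by the union of these two arms. Do the symmetric thing if this holds at $x'$ instead. Otherwise each of $x$ and $x'$ has an arm ending with type $Y$. In that case replace the path $xx'$ by these two arms, and delete one vertex of $Y$. The ends $x$ and $x'$ are still of type $X$, because the arms start with fresh edges.

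In each case we lose one vertex, gain at least two, and keep $2h$ ends of each type. Claim \ref{balanced} gives a PC cycle longer than $C$, a contradiction.
\end{proof}

\begin{claim}
\label{completion}
There is no admissible $F$ with more than $m$ vertices and with at most as many ends of type $Y$ as of type $X$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $F$ is one. The difference between the two numbers of ends is even, and it is $O(1)$. While it is positive, join two intact vertices of $X$ on different paths by an edge from Claim \ref{inside_X}. This is possible because only $O(d)$ pairs are excluded. Each step removes two ends of type $X$. Then Claim \ref{balanced} gives a PC cycle longer than $C$, a contradiction.
\end{proof}

\subsection{Counting the edges at the terminal vertices}
\label{counting}

Call a port \emph{popular} if it accepts at least three edges to $Y$.

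\begin{claim}
\label{popular}
No edge of $F_0$ has two popular ports.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $vv'$ does. Replace it by edges $vy$ and $v'y'$ accepted by its ports, where $y,y'\in Y$ are distinct. This removes two ends of type $Y$ and keeps all ends of type $X$. Adding $w$ as an isolated vertex contradicts Claims \ref{rich_type} and \ref{completion}.
\end{proof}

Let $U$ be the set of vertices of $V(C)\setminus Y$ with at least seven neighbors in $Y$. Then $X\subseteq U$. For each $v\in U\setminus X$, we can choose three edges from $v$ to $Y$, the \emph{spare edges} of $v$, such that one of the following holds.
\begin{itemize}
\item All three have the color of the same port at $v$. We let $s(v)$ be this port.
\item None has the color of a port at $v$. Then both ports at $v$ are popular, and we let $s(v)$ be either of them.
\end{itemize}
In both cases $s(v)$ accepts the spare edges. So $s(v)$ is popular for every $v\in U$.

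\begin{definition}[Terminal ports and vertices]
Let $T=\{\overline{s(v)}\mid v\in U\}$. The members of $T$ are the \emph{terminal ports}, and a vertex is \emph{terminal} if one of its ports is.
\end{definition}

Both ports at each vertex of $Y$ are terminal. If $t=\overline{s(v)}$ is a terminal port that is not at $Y$, then $v\notin X$ and the edge of $t$ lies in $F_0$, so $t$ is not popular by Claim \ref{popular}. In particular, no two terminal ports are mates.

To \emph{release} such a port $t$, we delete its edge from $F_0$ and add a spare edge of $v$ going to a vertex of $Y$ not otherwise used. We never use more than three vertices of $Y$ in total, so a suitable spare edge exists.

\begin{observation}
\label{release}
Releasing at most three ports gives a union of disjoint PC paths, and each release removes one end of type $Y$. If a released port $t$ is at $u$, then $u$ is left with at most one edge, and this edge has color $c(t^*)$. Indeed, the edge of $t^*$ can be replaced by a spare edge of $u$ only if $t^*=s(u)$. In that case the spare edges of $u$ have color $c(t^*)$, because $t$ is not popular.
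\end{observation}

\begin{claim}
\label{stay}
Every edge accepted by a terminal port has both ends in $V(C)$. In particular, every terminal vertex is rich.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $t\in T$ accepts an edge to $W$. Extend this edge to an arm by Claim \ref{arms}. Release $t$ if it is not at $Y$, and add the arm. This removes one end of type $Y$ and creates one end at a rich vertex. If $t$ is at $x\in X$, then $t^*=s(x)$, so $x$ is still an end of type $X$. We have a contradiction with Claim \ref{completion}.

Thus a terminal vertex has at least $d-1$ colors on its edges to $V(C)$, and $d-1\ge m-d+2\alpha d$ by \eqref{range}.
\end{proof}

\begin{claim}
\label{partners}
Suppose that terminal ports $t$ at $u$ and $r$ at $u'$ are adjacent. Then $u$ and $u'$ are the ends of a subpath $J$ of $C$ of length at least two, whose first and last edges are the edges of $t^*$ and $r^*$, and which contains no edge of a terminal port.
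\end{claim}

\begin{proof}[Proof of Claim]
The edge $uu'$ is not in $C$, since otherwise $t$ and $r$ would be mates. Release those of $t,r$ that are not at $Y$, using vertices of $Y\setminus\{u,u'\}$. Then add the edge $uu'$ and the isolated vertex $w$. By Observation \ref{release} the result is properly colored. If it has no cycle, then we have kept all ends of type $X$ and replaced two ends of type $Y$ by the two ends at $w$. This contradicts Claim \ref{completion}.

So $uu'$ closes a path $J$ into a cycle. Every vertex of $X\cup Y$ has degree at most one in our graph, so $J$ avoids $X\cup Y$. Hence $J$ contains no spare edge. It is therefore a subpath of $C$ of length at least two, with the stated first and last edges.

Suppose that $J$ contains the edge of a terminal port $p$. Release $p$ as well. The graph is still properly colored by Observation \ref{release}, and its only cycle is broken. We lose one more end of type $Y$ and gain one end at the vertex of $p$, which is rich by Claim \ref{stay}. This again contradicts Claim \ref{completion}.
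\end{proof}

In the situation of Claim \ref{partners}, we call $u$ and $u'$ \emph{partners}. For $i=1,2$, let $V_i$ be the set of vertices with exactly $i$ terminal ports. Claim \ref{partners} has three consequences:
\begin{itemize}
\item Partners lie in $V_1$.
\item Each vertex has at most one partner, since $J$ is found by following $C$ from $u$ along the edge of $t^*$ until the next edge of a terminal port is reached.
\item If $u$ has a partner, then its neighbor along the edge of $t^*$ is an interior vertex of $J$, so it is not terminal.
\end{itemize}

Since $Y\subseteq V_2$, Claims \ref{stay} and \ref{partners} show that all neighbors of a vertex of $Y$ lie in $V(C)\setminus V_2$. The set $V(C)\setminus(U\cup Y)$ has $o(d)$ vertices, each with at most six neighbors in $Y$. So some $y\in Y$ has all its neighbors in $U$. As $y$ has at least $d$ neighbors,
\begin{equation}
\label{many}
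\abs{V_1}+2\abs{V_2}=\abs T=\abs U\ge d .
\end{equation}

If $V_1=\emptyset$, then the neighbors of $y$ and the set $V_2$ give $m\ge d+\abs{V_2}\ge3d/2$, contrary to \eqref{range}. So $V_1\ne\emptyset$.

Let $u\in V_1$, and let $t$ be its terminal port. We say that $u$ \emph{misses} a vertex $v\in V(C)\setminus\{u\}$ if $uv$ is not an edge accepted by $t$. The port $t$ accepts at least $d-1$ edges, and they all stay in $V(C)$ by Claim \ref{stay}. So $u$ misses at most $m-d$ vertices.

On the other hand, $u$ misses every vertex of $V_2$. Of any two vertices of $V_1$ that are not partners, at least one misses the other. For each pair of partners, each of the two misses a vertex that is not terminal, namely its neighbor on $J$. As the pairs of partners are disjoint, summing over $V_1$ gives
$$\abs{V_1}(m-d)\ge\abs{V_1}\abs{V_2}+\binom{\abs{V_1}}2 .$$
Dividing by $\abs{V_1}$ and using \eqref{many}, we obtain
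$$m\ge d+\abs{V_2}+\frac{\abs{V_1}-1}{2}\ge\frac{3d-1}{2}.$$
This contradicts \eqref{range}, and Theorem \ref{main_thm} follows.

\end{document}
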